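\documentclass{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathsf{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title[Failure of rigidity on Cartan-Hadamard manifolds]{On the failure of rigidity for the critical and supercritical\\ Lane-Emden equation on Cartan-Hadamard manifolds}
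\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cartan-Hadamard manifold on which the critical or supercritical Lane-Emden equation has a positive \emph{radial} solution of finite energy must be Euclidean. It has been an open problem whether radiality can be dropped, or is automatic. We answer in the negative, in every dimension $n\ge3$ and for every exponent: a single manifold of bounded negative curvature carries infinitely many non-radial finite-energy solutions for each $q>1$.

For exponents in a compact range, the manifold can be taken exactly hyperbolic outside a compact set, or exactly a model with prescribed polynomial growth. In the latter case the only restriction on $q$ is the one needed for the existence of supersolutions. On Cartan-Hadamard models we find two regimes. Non-radial finite-energy solutions can exist at the Sobolev exponent and slightly above it, whereas no model has a bounded finite-energy solution if $q\ge(3n+2)/(n-2)$.
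\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the \emph{Lane-Emden equation}
\begin{equation}\label{LE}
-\Delta u=u^q,\quad u>0\qquad\text{on }\Mb^n,
\end{equation}
where $q>1$, $n\ge3$, and $\Mb^n$ is a \emph{Cartan-Hadamard manifold}, that is, a complete simply connected Riemannian manifold of nonpositive sectional curvature. Our main interest is in the range $q\ge2^*-1$, where $2^*=2n/(n-2)$.

In $\R^n$ there are no solutions for $q<2^*-1$ \cite{GiSp}, and for $q=2^*-1$ the solutions are the Aubin-Talenti functions \cite{CaGiSp}. For $q>2^*-1$ the Pohozaev identity excludes solutions of finite energy. Under nonnegative Ricci curvature, the critical equation even detects flatness: a complete noncompact manifold on which it has a solution is isometric to $\R^n$. This was shown for finite-energy solutions, under conditions at infinity, or in low dimensions in \cite{CaMo,FoMaMa,CiFaPo}, and without any restriction in the recent preprint \cite{HeSuWa}.

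The results available in nonpositive curvature point in the same direction. The hyperbolic space $\Hb^n$ carries finite-energy solutions for every subcritical exponent, but none for the critical one \cite{MaSa}; see \cite{BoGaGrVa,BeFeGr} for radial solutions on $\Hb^n$ and on more general models. Muratori and Soave \cite[Theorem 1.3]{MuSo} proved that if $q\ge2^*-1$ and a Cartan-Hadamard manifold admits a \emph{radial} solution with $\nabla u\in L^2$, then it is isometric to $\R^n$ and $q=2^*-1$. They reached the same conclusion for \emph{extremals} of the Sobolev inequality, assuming the Cartan-Hadamard conjecture \cite[Theorem 1.1]{MuSo}. Proofs of that conjecture have since appeared in the preprints \cite{ChGhWa} (for $n\le9$) and \cite{OAI,AgDaNaRe}. Rigidity for solutions that are neither radial nor extremal was left open in \cite{MuSo}. De Luca, Muratori and Soave \cite{DeMuSo} single out the corresponding problem of deciding whether solutions must be radial when $q\ge2^*-1$. The usual tools do not settle it: moving planes work only in special geometries \cite{AlDaGe}, and in the integral identities of \cite{CaMo,CiFaPo} the curvature term has the wrong sign.

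The main subject of \cite{DeMuSo} is the subcritical range, on models whose volume grows like $R^{\alpha(n-1)+1}$. There the radial theory is governed by $2^*-1$ and by two further thresholds, $\tilde2_\alpha$ and $2^*_\alpha-1$, where
\[
\tilde2_\alpha:=\frac{\alpha(n-1)+1}{\alpha(n-1)-1}\,,\qquad 2^*_\alpha:=2\cdot\tilde2_\alpha\,.
\]

Here we show that both rigidity and symmetry fail, in all dimensions and for all exponents, even for bounded solutions of finite energy. We also show that, of the three thresholds, only $\tilde2_\alpha$ obstructs finite-energy solutions on every Cartan-Hadamard manifold with the given growth.

\subsection{Geometric background and main results}

Given a point $o\in\Mb^n$, we write $r$ for the distance from $o$, $B_R$ for the ball $\{r<R\}$, and $dV$ for the volume measure. On a Cartan-Hadamard manifold we have $\Delta r\ge(n-1)/r$, and the Sobolev and Hardy inequalities
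\begin{equation}\label{SH}
\|u\|_{L^{2^*}(\Mb^n)}+\|u/r\|_{L^2(\Mb^n)}\le C_n\|\nabla u\|_{L^2(\Mb^n)}
\end{equation}
hold in $D^{1,2}(\Mb^n)$, the completion of $C_c^\infty(\Mb^n)$ under the norm $\|\nabla u\|_{L^2}$. A \emph{finite-energy solution} is a smooth solution of \eqref{LE} that belongs to $D^{1,2}(\Mb^n)$. We call it \emph{non-radial} if it is not a function of the distance from any point.

A \emph{model manifold} is $\R^n$ with a metric $dr^2+\psi^2(r)\,\g_{\Sph^{n-1}}$. The \emph{model function} $\psi$ is smooth on $[0,+\infty)$ and positive for $r>0$, with $\psi'(0)=1$ and $\psi^{(2j)}(0)=0$ for all $j\ge0$. The sectional curvatures lie between $-\psi''/\psi$ and $(1-(\psi')^2)/\psi^2$, so the Cartan-Hadamard models are those with $\psi$ convex.

\subsection*{\emph{General} Cartan-Hadamard manifolds}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there exists a Cartan-Hadamard manifold $\Mb^n$, with bounded and everywhere negative sectional curvature, having the following property. For every $q>1$, the Lane-Emden equation \eqref{LE} has a sequence of bounded non-radial solutions $u_k\in H^1(\Mb^n)$ such that $\|\nabla u_k\|_{L^2(\Mb^n)}\to+\infty$.
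\end{theorem}

The solutions are produced by a local mechanism, so that the geometry at infinity can be prescribed.

\begin{theorem}\label{thm:ends}
Let $n\ge3$ and let $J\subset(1,+\infty)$ be a compact interval. There exists a Cartan-Hadamard manifold $\Mb^n$ on which \eqref{LE} has a bounded non-radial finite-energy solution for every $q\in J$. One can require in addition either of the following:
\begin{itemize}
\item[($i$)] outside a compact set, $\Mb^n$ is isometric to the exterior of a ball of $\Hb^n$;
\item[($ii$)] given any $\alpha\ge1$ with $\tilde2_\alpha<\min J$, outside a compact set $\Mb^n$ is isometric to $(s_0,+\infty)\times\Sph^{n-1}$ with the metric $ds^2+\kappa^2s^{2\alpha}\,\g_{\Sph^{n-1}}$, for some $s_0,\kappa>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\tilde2_\alpha<\min J$ is sharp. On a manifold with an end as in ($ii$), there are not even positive supersolutions for $q\le\tilde2_\alpha$: see \cite[Theorem 1.4]{DeMuSo} for $\alpha>1$, or the volume criterion of \cite{GrSu} for all $\alpha\ge1$.
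\end{remark}

\subsection*{Cartan-Hadamard \emph{models}}
The symmetry question is most natural when the manifold itself is rotationally symmetric. The answer is negative in this class too.

\begin{theorem}\label{thm:models}
For every $n\ge3$ there exist $R,\eps>0$ and a convex model function $\psi_*$ with the following property. Let $\Mb^n$ be any Cartan-Hadamard model whose model function coincides with $\psi_*$ on $[0,R]$. Then \eqref{LE} has a bounded non-radial finite-energy solution whenever $|q-(2^*-1)|<\eps$.
\end{theorem}

In particular, these models can have polynomial volume growth of any order $\alpha(n-1)+1\ge n$, or exponential growth. Unlike in Theorem \ref{thm:main}, the exponent cannot be arbitrarily large.

\begin{theorem}\label{thm:nonex}
Let $\Mb^n$ be a Cartan-Hadamard model, $n\ge3$, and let $\Lambda:=\lim_{r\to+\infty}\psi'(r)\in[1,+\infty]$. If
\begin{equation}\label{range}
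q>2^*-1\qquad\text{and}\qquad q+1\ge\frac{2}{1+\Lambda^{-1}}\cdot2^*\,,
\end{equation}
then \eqref{LE} has no bounded finite-energy solution, radial or not. In particular, this holds on every Cartan-Hadamard model if $q\ge(3n+2)/(n-2)$.
\end{theorem}

Hence the supremum of the exponents for which some Cartan-Hadamard model has a bounded finite-energy solution is finite and strictly larger than $2^*-1$. We do not determine its value. The table below records whether bounded finite-energy solutions can exist on non-flat Cartan-Hadamard manifolds.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Range & Radial \cite{MuSo} & On models & On general manifolds\\
\hline
$2^*-1\le q<2^*-1+\eps$ & \it NO & \it YES for some $\psi$ & \it YES for some $\Mb^n$\\
$2^*-1+\eps\le q<\frac{3n+2}{n-2}$ & \it NO & \it not determined & \it YES for some $\Mb^n$\\
$q\ge\frac{3n+2}{n-2}$ & \it NO & \it NO & \it YES for some $\Mb^n$\\
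\hline
\end{tabular}
\end{center}

\subsection*{The method and related constructions}
Our solutions are $O(n-1)$-invariant and are concentrated near a large orbit $\Sph^{n-2}$. Near such an orbit the problem is two-dimensional, so every exponent is subcritical. Reductions of this kind are known on compact warped products \cite{ClGhMi,PiVa}, where solutions can concentrate on fibers of critical volume. A Cartan-Hadamard manifold contains no closed minimal submanifold of positive dimension, so an orbit always tends to shrink. However, this effect becomes arbitrarily weak for large orbits. We show that a local variation of the curvature, which does not change its sign, holds the solution in place. A comparable balance between volume and potential appears in \cite{AmMaNi} for Schr\"odinger equations.

Away from the orbit the equation remains supercritical. There we use the penalization of del Pino and Felmer \cite{dPFe}, with a Hardy weight as in \cite{MoVS}.

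The earlier result closest to Theorem \ref{thm:models} is due to Chen, Wei and Yan \cite{ChWeYa}. For $n\ge5$, they found non-radial multi-bubble solutions of $-\Delta v+V(|x|)v=v^{2^*-1}$ in $\R^n$ when $r^2V(r)$ has a suitable local extremum. Since models are conformally flat, this suggests another route to the case $n\ge5$, $q=2^*-1$. We have not seen this connection in the literature, and our proof does not use it.

\subsection*{Structure of the paper}
In Section \ref{sec:pers} we establish a general principle for lifting solutions from surfaces to Cartan-Hadamard manifolds. Section \ref{sec:gen} contains the proofs of Theorems \ref{thm:main} and \ref{thm:ends}. Section \ref{sec:mod} deals with models, and proves Theorems \ref{thm:models} and \ref{thm:nonex}.

Throughout, we set
\[
p:=q+1\,,\qquad m:=\frac{n-2}{2}\,,
\]
and $\chi$ is a fixed smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$.

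\section{A persistence principle}\label{sec:pers}

We start from two standard consequences of the existence of a positive supersolution.

\begin{lemma}\label{lem:comp}
Let $Y$ be a complete Riemannian manifold. Let $\Phi>0$ be locally Lipschitz and $H>0$ be locally bounded, with $-\Delta\Phi\ge H\Phi$ weakly on $Y$.
\begin{itemize}
\item[($i$)] For every compactly supported $\xi\in H^1(Y)$ we have $\int_YH\xi^2\,dV\le\int_Y|\nabla\xi|^2\,dV$.
\item[($ii$)] Let $K\subset Y$ be compact and let $u\in H^1_{\rm loc}(Y)$ be continuous, with $u/(1+r)\in L^2(Y)$. If $u<\Phi$ on $\partial K$ and $-\Delta u\le\frac12Hu$ in $Y\setminus K$, then $u\le\Phi$ in $Y\setminus K$.
\end{itemize}
\end{lemma}

\begin{proof}
For ($i$), test the inequality with $\xi^2/\Phi$ and use $\nabla\Phi\cdot\nabla(\xi^2/\Phi)\le|\nabla\xi|^2$.

For ($ii$), let $\xi:=(u-\Phi)_+$ in $Y\setminus K$ and $\xi:=0$ in $K$. This function vanishes near $K$, and $\xi\le|u|$. Let $\theta_R:=1-\chi(r/R-1)$. Testing $-\Delta(u-\Phi)\le\frac12H(u-\Phi)$ with $\theta_R^2\xi$ and using ($i$), we get
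\[
\int_YH\theta_R^2\xi^2\,dV\le\int_Y|\nabla(\theta_R\xi)|^2\,dV\le\frac12\int_YH\theta_R^2\xi^2\,dV+\int_Yu^2|\nabla\theta_R|^2\,dV .
\]
The last integral tends to $0$ as $R\to+\infty$, so $\xi\equiv0$.
\end{proof}

On a Cartan-Hadamard manifold of dimension $n\ge3$, part ($i$) extends to $D^{1,2}$ by Fatou's lemma. Moreover, by \eqref{SH}, every $u\in D^{1,2}$ meets the integrability condition in ($ii$).

\subsection{The limit problem}
Let $(X,\gamma)$ be a connected noncompact Riemannian surface, possibly incomplete, and let $\nu$ be a measure on $X$ with smooth positive density. Let $\iota$ be an isometric involution of $X$ preserving $\nu$, possibly the identity. \emph{All functions on $X$ are understood to be $\iota$-invariant.} Given $q>1$ and positive continuous functions $\Phi,H$ on $X$, we set
\[
\|u\|^2:=\int_X|\nabla u|^2\,d\nu\,,\qquad \cN(u):=\int_Xu_+^p\,d\nu\,,\qquad
\cD:=\Big\{u\in H^1_{\rm loc}(X):\ \|u\|^2+\int_XHu^2\,d\nu<+\infty\Big\}.
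\]

\begin{definition}\label{def:trap}
These data form a \emph{trap} if the following conditions hold.
\begin{itemize}
\item[(T1)] $C_c^\infty(X)$ is dense in $\cD$, endowed with its natural norm.
\item[(T2)] There exist $\zeta\in C_c(X)$ and $c\ge0$ such that the supremum $N_*$ of $\cN$ over
\[
\cC:=\Big\{u\in\cD:\ \|u\|\le1,\ \int_X\zeta u\,d\nu\ge c\Big\}
\]
is finite, positive and attained. Moreover, $\int_X\zeta U\,d\nu>c$ for every $U$ in the set $\cK$ of maximizers.
\item[(T3)] $U/\Phi\to0$ at infinity in $X$ (that is, outside compact sets), uniformly with respect to $U\in\cK$.
\end{itemize}
\end{definition}

By (T2), the linear constraint is inactive at every $U\in\cK$. Thus $U$ solves $-\Delta_\nu U=U_+^q/N_*$, where $\Delta_\nu$ is the weighted Laplacian, and so it is smooth and positive. Also, since $c\ge0$, any $u\in\cC$ can be multiplied by a factor $t\ge1$ with $t\|u\|\le1$ without leaving $\cC$. Hence
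\begin{equation}\label{homog}
\cN(u)\le N_*\|u\|^p\le N_*\|u\|^2\qquad\forall u\in\cC .
\end{equation}

\subsection{Lifting to Cartan-Hadamard manifolds}
Let $q_k\to q$, and let $\Mb_k$ be $n$-dimensional Cartan-Hadamard manifolds on which $\cG:=O(n-1)\times\{\mathrm{id},\iota\}$ acts by isometries. We make two assumptions.
\begin{itemize}
\item[(A1)] An invariant open subset of $\Mb_k$ is equivariantly isometric to
\[
\big(X_k\times\Sph^{n-2},\ \gamma_k+f_k^2\,\g_{\Sph^{n-2}}\big),
\]
where the open sets $X_k\subset X$ eventually contain any compact subset of $X$. For suitable constants $\omega_k>0$, the measures $d\nu_k:=\omega_k^{-1}|\Sph^{n-2}|f_k^{n-2}\,dA_{\gamma_k}$ satisfy $d\nu_k/d\nu\to1$, and $\gamma_k\to\gamma$, locally uniformly on $X$.
\item[(A2)] There are positive $\cG$-invariant functions $\Phi_k,H_k$ on $\Mb_k$, with $\Phi_k$ bounded and locally Lipschitz and $H_k$ locally bounded, such that
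\[
-\Delta\Phi_k\ge H_k\Phi_k\qquad\text{and}\qquad\Phi_k^{q_k-1}\le H_k\qquad\text{on }\Mb_k .
\]
For each $k$, the ratio $\Phi_k^{q_k-1}/H_k$ tends to $0$ at infinity in $\Mb_k$. Finally, $\Phi_k\to\Phi$ and $H_k\to H$ locally uniformly on $X$.
\end{itemize}
Here and below, invariant functions on $\Mb_k$ are also regarded as functions on $X_k$, and a set $K\subset X_k$ is identified with $K\times\Sph^{n-2}\subset\Mb_k$.

\begin{proposition}\label{prop:pers}
Given a trap, assume {\rm(A1)} and {\rm(A2)}. Then, for all large $k$, equation \eqref{LE} with exponent $q_k$ has a $\cG$-invariant finite-energy solution $u_k$ on $\Mb_k$, such that
\[
u_k\le C\,\Phi_k\quad\text{on }\Mb_k\qquad\text{and}\qquad C^{-1}\omega_k\le\int_{\Mb_k}|\nabla u_k|^2\,dV\le C\,\omega_k\,,
\]
with $C$ independent of $k$. Every subsequence of $\{u_k\}$ has a further subsequence that converges, locally uniformly on $X$, to a positive multiple of an element of $\cK$.
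\end{proposition}

\begin{proof}
Put $p_k:=q_k+1$ and $dV_k:=\omega_k^{-1}dV$. Let $\cD_k$ be the space of invariant functions in $D^{1,2}(\Mb_k)$, with $\|u\|_k^2:=\int|\nabla u|^2\,dV_k$. By Lemma \ref{lem:comp},
\begin{equation}\label{hardy}
\int_{\Mb_k}H_ku^2\,dV_k\le\|u\|_k^2\qquad\forall u\in\cD_k .
\end{equation}
Fix $\delta>0$ such that $p\,\delta^{q-1}<N_*/2$. By (T3) there is a compact $\iota$-invariant set $\Omega\subset X$ such that
\begin{equation}\label{Omega}
U<\delta\Phi\quad\text{outside the interior of }\Omega,\qquad\forall U\in\cK .
\end{equation}
We introduce the penalized nonlinearity
\[
g_k(x,s):=\begin{cases}s_+^{q_k}&\text{if }x\in\Omega,\\
\min\{s_+,\delta\Phi_k(x)\}^{q_k-1}\,s_+&\text{if }x\in\Mb_k\setminus\Omega,\end{cases}
\qquad F_k(x,s):=p_k\int_0^sg_k(x,t)\,dt\,.
\]
We define $F$ on $X\times\R$ in the same way, using $q$ and $\Phi$. Then $F_k\le s_+^{p_k}$, and $F_k\le\frac{p_k}2\,s\,g_k$ because $g_k/s$ is nondecreasing for $s>0$. For large $k$, (A2) and the choice of $\delta$ give
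\begin{equation}\label{outer}
g_k(x,s)\le\frac{N_*}{2p_k}\,H_k(x)\,s_+\,,\qquad F_k(x,s)\le\frac{N_*}{4}\,H_k(x)\,s^2\qquad\forall x\in\Mb_k\setminus\Omega .
\end{equation}
We shall maximize
\[
\cN_k(u):=\int_{\Mb_k}F_k(x,u)\,dV_k\qquad\text{over}\qquad
\cC_k:=\Big\{u\in\cD_k:\ \|u\|_k\le1,\ \int\zeta u\,d\nu_k\ge c\Big\}.
\]

\medskip
\noindent\textbf{Claim 1:} \emph{For large $k$ there exists a maximizer $v_k$, and $\liminf_k\cN_k(v_k)\ge N_*$.}

\smallskip\noindent
The functional $\cN_k$ is sequentially weakly continuous on $\cD_k$. On $\Omega$ this follows from the two-dimensional Rellich theorem, which applies to every finite exponent. Outside $\Omega$ we have $F_k\le C\Phi_k^{q_k-1}s^2$. Thus on bounded sets we can use compactness in $L^2$, while the tails are uniformly small by \eqref{hardy} and the decay of $\Phi_k^{q_k-1}/H_k$. Since $\cC_k$ is weakly compact, a maximizer exists as soon as $\cC_k\neq\emptyset$.

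Take $U\in\cK$. By (T1) and (T2) there are $\xi_j\in C_c^\infty(X)$ with $\xi_j\to U$ almost everywhere, $\|\xi_j\|<1$ and $\int\zeta\xi_j\,d\nu>c$. For fixed $j$, we have $\xi_j\in\cC_k$ for large $k$, and $\cN_k(\xi_j)\to\int_XF(x,\xi_j)\,d\nu$. By \eqref{Omega}, $F(x,U)=U^p$. The claim follows from Fatou's lemma as $j\to\infty$.

\medskip
\noindent\textbf{Claim 2:} \emph{We have $\cN_k(v_k)\to N_*$. The sequence $\{v_k\}$ is bounded in $H^1_{\rm loc}(X)$, and all its weak limit points belong to $\cK$.}

\smallskip\noindent
Boundedness follows from (A1) and \eqref{hardy}. Suppose that, along a subsequence, $v_k\rightharpoonup v$ in $H^1_{\rm loc}(X)$. Then $v_k\to v$ in $L^s_{\rm loc}(X)$ for all finite $s$, and $v\in\cC$ by lower semicontinuity. Set $\tau:=1-\|v\|^2\ge0$.

Let $\xi\in C_c^\infty(X)$ and $K:=\Omega\cup\operatorname{supp}\xi$. Expanding the square, we find
\[
\limsup_{k}\|v_k-\xi\|_k^2\le1-2\int_X\nabla v\cdot\nabla\xi\,d\nu+\|\xi\|^2=\tau+\|v-\xi\|^2 .
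\]
Since $v_k=v_k-\xi$ outside $K$, estimates \eqref{outer} and \eqref{hardy} yield
\[
\cN_k(v_k)\le\int_K(v_k)_+^{p_k}\,d\nu_k+\frac{N_*}4\,\|v_k-\xi\|_k^2 .
\]
We let first $k\to\infty$ and then $\xi\to v$ in $\cD$. In view of Claim 1 and \eqref{homog},
\[
N_*\le\limsup_k\cN_k(v_k)\le\cN(v)+\frac{N_*}4\,\tau\le N_*\Big(1-\frac{3\tau}4\Big).
\]
Therefore $\tau=0$ and $\cN(v)=N_*$, which proves the claim.

\medskip
\noindent\textbf{Claim 3:} \emph{For large $k$, we have $0<v_k\le\delta\Phi_k$ in $\Mb_k\setminus\Omega$.}

\smallskip\noindent
By Claim 2 and (T2), $\int\zeta v_k\,d\nu_k>c$ for large $k$. Also $\|v_k\|_k=1$, because $t\mapsto\cN_k(tv_k)$ is strictly increasing for $t>0$. Hence
\begin{equation}\label{EL}
-\Delta v_k=\lambda_k\,g_k(x,v_k)\quad\text{on }\Mb_k,\qquad
\lambda_k:=\Big(\int_{\Mb_k}v_k\,g_k(x,v_k)\,dV_k\Big)^{-1}\le\frac{p_k}{2\,\cN_k(v_k)}\le\frac{p_k}{N_*}\,.
\end{equation}
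The equation holds at first against invariant test functions, and then against all of them by averaging over $\cG$. Testing with the negative part shows that $v_k\ge0$.

The right-hand side of the equation lies in $L^s(\Omega)$ for all finite $s$, and elsewhere it is locally bounded by a multiple of $v_k$. By elliptic regularity $v_k\in C^1(\Mb_k)$, and $v_k>0$ by the strong maximum principle.

On compact subsets of $X$, \eqref{EL} is a two-dimensional divergence-form equation. It is uniformly elliptic and its right-hand side is bounded in $L^2$, uniformly in $k$. The De Giorgi-Nash-Moser estimates then show that the convergence in Claim 2 is locally uniform. By \eqref{Omega}, it follows that $v_k<\delta\Phi_k$ on $\partial\Omega$ for large $k$. On the other hand, \eqref{outer} and \eqref{EL} give $-\Delta v_k\le\frac12H_kv_k$ outside $\Omega$. It remains to apply Lemma \ref{lem:comp}($ii$) with the supersolution $\delta\Phi_k$.

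\medskip
\noindent\textbf{Conclusion.} By Claim 3 the penalization is inactive. Thus $-\Delta v_k=\lambda_kv_k^{q_k}$ on $\Mb_k$, and $\lambda_k=1/\cN_k(v_k)\to1/N_*$. The function $u_k:=\lambda_k^{1/(q_k-1)}v_k$ is a smooth solution with all the stated properties.
\end{proof}

\begin{remark}\label{rem:rad}
Suppose that a solution of \eqref{LE} is radial about a point $x_*$. By the strong minimum principle on balls, it is a strictly decreasing function of the distance from $x_*$. Hence $x_*$ is its only maximum point, and $x_*$ is fixed by every isometry that preserves the solution.
\end{remark}

\section{General Cartan-Hadamard manifolds}\label{sec:gen}

We first exhibit a trap that works for all exponents. We then rotate a surface containing infinitely many copies of it, which gives Theorem \ref{thm:main}. Finally we modify the end, to obtain Theorem \ref{thm:ends}.

In this section we consider exponents $q\ge q_0$, where $q_0>1$ is arbitrary, and we fix
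\[
\eps:=\frac1{12n}\,,\qquad\mu:=\frac\eps4\,,\qquad c_0\in\big(0,\tfrac12\big)\ \text{ such that }\ (2c_0)^{q_0-1}\le\mu .
\]

\subsection{A trap of negative curvature}
Let $x_0\in\Hb^2$. Take a smooth function $\phi_0\ge0$, $\phi_0\not\equiv0$, radial about $x_0$ and supported in the unit ball, with $e^{2\phi_0}\le2$ and $|\Delta_{\Hb^2}\phi_0|\le\frac12$. Let $X$ be $\Hb^2$ with the metric $\gamma:=e^{2\phi_0}\g_{\Hb^2}$, let $\nu$ be the area measure of $\gamma$, and let $\iota=\mathrm{id}$. The Gauss curvature of $X$ is
\begin{equation}\label{gauss}
-e^{-2\phi_0}\left(1+\Delta_{\Hb^2}\phi_0\right)\in\left[-\tfrac32,-\tfrac14\right].
\end{equation}
Let $d$ be the distance from $x_0$ in $X$. By Laplacian comparison $\Delta d\ge\frac12$, so that
\begin{equation}\label{expd}
-\Delta e^{-\beta d}\ge\beta\left(\tfrac12-\beta\right)e^{-\beta d}\qquad\forall\beta>0 .
\end{equation}

\begin{lemma}\label{lem:trap1}
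For every $q>1$, the surface $X$ with $\Phi:=c_0e^{-\eps d}$ and $H:=\mu$ is a trap.
\end{lemma}

\begin{proof}
The Dirichlet integral is conformally invariant in dimension two. Hence $\cD=H^1(\Hb^2)$, on which $\|\cdot\|$ is an equivalent norm, and (T1) holds. The supremum
\[
N_0:=\sup_{\|u\|\le1}\int_{\Hb^2}u_+^p\,dA_{\Hb^2}
\]
is finite and attained by a positive function, for every $p>2$ \cite{MaSa}. Using this function as a competitor, and recalling that $\phi_0\ge0$ and $\phi_0\not\equiv0$, we get
\[
N_0<N_*:=\sup_{\|u\|\le1}\cN(u)\le2N_0 .
\]
Let $u_j\rightharpoonup u$ be a maximizing sequence for $N_*$, and set $\tau:=1-\|u\|^2$. Then $\limsup_j\|u_j-u\|^2\le\tau$, and $u_j\to u$ in $L^p$ on the support of $\phi_0$. The Brezis-Lieb lemma \cite{BrLi} gives
\[
N_*\le N_*(1-\tau)^{p/2}+N_0\,\tau^{p/2}\le N_*(1-\tau)+N_0\,\tau ,
\]
whence $\tau=0$. So the set $\cK$ of maximizers is nonempty and compact in $H^1$. Its elements are positive solutions of $-\Delta U=U^q/N_*$. Thus (T2) holds with $c=0$ and any $\zeta\ge0$, $\zeta\not\equiv0$.

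By compactness, the $H^1$ norms of the elements of $\cK$ on unit balls tend to $0$ uniformly as the center diverges. Local elliptic estimates then show that $\cK$ is bounded in $L^\infty$, and that $U\to0$ at infinity uniformly in $U\in\cK$. In particular, $-\Delta U\le U/32$ outside a fixed ball. Lemma \ref{lem:comp}($ii$) and \eqref{expd} with $\beta=\frac14$ yield $U\le Ce^{-d/4}$, with $C$ independent of $U$. Since $\eps<\frac14$, (T3) follows.
\end{proof}

\subsection{Existence of solutions for all exponents}\label{sub:M}
Fix $o\in\Hb^2$ and two orthogonal geodesics through $o$. We call the first one the \emph{axis}. On the second one, let $x_k$ and $x_{-k}$, for $k\ge1$, be the points at signed distance $4^k$ and $-4^k$ from $o$. Let $\phi$ be the sum of the copies of $\phi_0$ centered at all the points $x_{\pm k}$, and set
\[
\Sigma:=\big(\Hb^2,\ e^{2\phi}\g_{\Hb^2}\big).
\]
The supports are disjoint, so $\Sigma$ is a Cartan-Hadamard surface whose curvature $K_\Sigma$ obeys the bounds in \eqref{gauss}. The reflection across the axis is an isometry of $\Sigma$, so the axis is still a geodesic. The ball of $\Sigma$ with center $x_k$ and radius $4^{k-1}$ is isometric to the ball $X_k\subset X$ with center $x_0$ and the same radius.

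In the global Fermi coordinates $(\rho,z)\in\R^2$ about the axis, the metric of $\Sigma$ is $d\rho^2+h^2(\rho,z)\,dz^2$. Here $h$ is even in $\rho$, it solves $h_{\rho\rho}=-K_\Sigma\,h$, and $h=\cosh\rho$ for $|\rho|<3$. In particular,
\[
h\ge1\,,\qquad 0<h_\rho/h\le\tfrac32\,\rho\quad\text{for }\rho>0 .
\]
We orient $\rho$ so that $\rho(x_k)\ge4^k$ for $k\ge1$. Now we define
\begin{equation}\label{metric}
\Mb^n:=\R^{n-1}\times\R\,,\qquad\g:=d\rho^2+f^2(\rho)\,\g_{\Sph^{n-2}}+h^2(\rho,z)\,dz^2\,,\qquad f(\rho):=\rho+\rho^3,
\end{equation}
where $\rho\ge0$ is the radial variable of $\R^{n-1}$. The group $O(n-1)$ acts by isometries, and its fixed point set is the axis $\{\rho=0\}$. Note that $\Mb^n$ depends only on $n$ and $\phi_0$.

\begin{lemma}
$\Mb^n$ is a Cartan-Hadamard manifold with bounded and negative sectional curvature.
\end{lemma}

\begin{proof}
The metric is smooth, since $f$ is a model function and $h=\cosh\rho$ near the axis. It dominates the Euclidean metric, so it is complete. Off the axis it is a warped product over half of $\Sigma$, and the Hessian of $f(\rho)$ on $\Sigma$ is diagonal in the frame $\partial_\rho,\partial_z$. By the formulas of \cite{BiON}, the curvature operator is diagonal, with eigenvalues
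\[
K_\Sigma\,,\qquad-\frac{f''}f=-\frac6{1+\rho^2}\,,\qquad-\frac{f'h_\rho}{fh}\,,\qquad\frac{1-(f')^2}{f^2}=-\frac{6+9\rho^2}{(1+\rho^2)^2}\,.
\]
The last one is absent if $n=3$. They are all negative, with negative limits on the axis. They are bounded because $\rho f'/f\le3$.
\end{proof}

Next we need a global supersolution. Let $d_{\pm k}$ be the distance in $\Sigma$ from $x_{\pm k}$. The function $e^{-\eps d_k}$ alone does not work near the axis, but adding its mirror image cures this. We set
\[
\Phi_k:=c_0\left(e^{-\eps d_k}+e^{-\eps d_{-k}}\right).
\]
Being even in $\rho$, it defines an invariant Lipschitz function on $\Mb^n$, which is smooth outside the orbit of $x_k$.

\begin{lemma}\label{lem:barrier}
For every $k\ge1$ we have $-\Delta\Phi_k\ge\mu\,\Phi_k$ weakly on $\Mb^n$.
\end{lemma}

\begin{proof}
On invariant functions, $\Delta=\Delta_\Sigma+(n-2)\frac{f'}f\,\partial_\rho$. Fix $z$ and let $D(\rho):=d_k(\rho,z)$ for $\rho\in\R$, so that $d_{-k}(\rho,z)=D(-\rho)$. The curve $\rho\mapsto(\rho,z)$ is a geodesic of $\Sigma$, hence $D$ is convex and $1$-Lipschitz. For $\rho>0$ we have $D'(\rho)\ge D'(-\rho)$, and therefore
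\[
\begin{aligned}
\partial_\rho\Phi_k&=c_0\,\eps\left[D'(-\rho)\,e^{-\eps D(-\rho)}-D'(\rho)\,e^{-\eps D(\rho)}\right]
\le c_0\,\eps\,D'(-\rho)\left[e^{-\eps D(-\rho)}-e^{-\eps D(\rho)}\right]\\
&\le\eps\tanh\!\left(\tfrac\eps2\,|D(\rho)-D(-\rho)|\right)\Phi_k\le\eps^2\rho\,\Phi_k .
\end{aligned}
\]
Inequality \eqref{expd} also holds for $d_{\pm k}$ on $\Sigma$. Since $\rho f'/f\le3$, we conclude that
\[
-\Delta\Phi_k\ge\left[\eps\left(\tfrac12-\eps\right)-3(n-2)\,\eps^2\right]\Phi_k\ge\tfrac\eps4\,\Phi_k
\]
outside the orbit of $x_k$ (on the axis, by continuity). That orbit has codimension two and $\Phi_k$ is Lipschitz, so the inequality holds weakly across it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $q>1$, take $q_0=q$. We apply Proposition \ref{prop:pers} to the trap of Lemma \ref{lem:trap1}, with $q_k=q$ and with $\Mb_k$ equal to the manifold \eqref{metric} for every $k$. We identify $X_k$ with the ball of $\Sigma$ centered at $x_k$, and we set
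\[
\omega_k:=|\Sph^{n-2}|\,f(\rho(x_k))^{n-2}\to+\infty .
\]
Since $\rho$ is $1$-Lipschitz and $f'/f\to0$ at infinity, $f(\rho)/f(\rho(x_k))\to1$ locally uniformly on $X$. This is (A1). Assumption (A2) holds with $H_k:=\mu$, by Lemma \ref{lem:barrier} and the choice of $c_0$; indeed $\Phi_k$ vanishes at infinity in $\Mb^n$, and $d_{-k}\to+\infty$ locally uniformly on $X$.

We obtain bounded finite-energy solutions $u_k$ whose energies diverge. They lie in $H^1(\Mb^n)$ by \eqref{hardy}. On the axis we have $u_k\le C\Phi_k\le Ce^{-\eps4^k}$, whereas $u_k(x_k)$ is bounded away from zero. So, for large $k$, no maximum point of $u_k$ is fixed by $O(n-1)$. By Remark \ref{rem:rad}, $u_k$ is non-radial.
\end{proof}

\subsection{Prescribing the geometry at infinity}
Let $q_0:=\min J$. In case ($ii$) of Theorem \ref{thm:ends} the number $\alpha$ is given. In case ($i$) we pick any $\alpha\ge1$ with $\tilde2_\alpha<q_0$. In both cases we can fix $\beta$ such that
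\[
\frac2{q_0-1}<\beta<\alpha(n-1)-1\,,\qquad\text{and we set}\quad c_1:=\beta\,[\alpha(n-1)-1-\beta]>0 .
\]
We write the metric \eqref{metric} in polar coordinates about $o$ as $dr^2+\mathsf A_r$, and we put $R_k:=3\,d_k(o)$.

\begin{lemma}\label{lem:glue}
Let $k\ge1$ and $R:=R_k$. There exist an $O(n-1)$-invariant Cartan-Hadamard metric $\tilde\g$ and positive invariant functions $\tilde\Phi_k,\tilde H_k$, which coincide with $\g$, $\Phi_k$ and $\mu$ on $B_R$, such that:
\begin{itemize}
\item[(a)] $\tilde\g$ has the end required in Theorem \ref{thm:ends}, up to a constant factor in case {\rm($i$)};
\item[(b)] $\tilde\Phi_k\le1$ is locally Lipschitz, $\tilde H_k$ is bounded, and $-\Delta_{\tilde\g}\tilde\Phi_k\ge\tilde H_k\tilde\Phi_k$;
\item[(c)] the ratio $\tilde\Phi_k^{q_0-1}/\tilde H_k$ is at most $1$ and tends to $0$ at infinity.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the parameters.} For $e\in\Sph^{n-2}$, the plane $\R e\times\R\subset\Mb^n$ is the fixed point set of an isometry. It is therefore totally geodesic, and it is isometric to $\Sigma$. Every geodesic issuing from $o$ lies in such a plane. Along it, the functions $d_{\pm k}$ are convex, equal to $R/3$ at $r=0$, and at least $2R/3$ for $r\ge R$. It follows that $\partial_r\Phi_k<0$ for $r\ge R$. We can thus fix $\eta\in(0,\frac12)$ such that
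\begin{equation}\label{eta}
4\eta\,|\Delta_{\mathsf A_r}\Phi_k|\le-(n-1)\,\partial_r\Phi_k\qquad\text{for }R\le r\le R+1 .
\end{equation}
For $r\ge R+\eta$ we let
\[
s:=r-R-\eta+\delta\,,\qquad\Psi:=(\delta/s)^\beta,
\]
where $\delta>0$ is so small that $\delta^2\le c_1$ and $\Psi<\Phi_k$ on $\partial B_{R+2\eta}$. Note that $\Psi=1>\Phi_k$ on $\partial B_{R+\eta}$. The last parameter, $b$, will be taken large depending on all the previous ones. The constants implicit in the $O(\cdot)$ terms below do not depend on $b$.

\smallskip
\emph{Step 2: the metric.} We set
\[
\tilde\g:=dr^2+\psi^2(r)\,\hat{\mathsf A}_r\,,\qquad\hat{\mathsf A}_r:=[1-\chi(r-R-1)]\,\mathsf A_r+\chi(r-R-1)\,\g_{\Sph^{n-1}}\,.
\]
Here $\psi=1$ on $[0,R]$, and $\ell:=\psi'/\psi$ is given by $\ell=b\,\chi((r-R)/\eta)$ on $[R,R+2]$.

For $r\ge R+2$ the metric is rotationally symmetric. In case ($ii$) we define $\psi$ there by
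\[
\frac1{\ell(r)}=\frac1b+\frac1\alpha\int_0^{r-R-2}\chi(t)\,dt\,.
\]
Then $\psi''/\psi=\ell'+\ell^2\ge(1-1/\alpha)\,\ell^2\ge0$. For $r\ge R+3$ we have $\psi=\kappa(r-r_0)^\alpha$, with suitable $\kappa$ and $r_0$. In case ($i$) we set instead
\[
\psi:=E-\frac{\chi(r-R-2)}{4b^2E}\,,\qquad E(r):=\psi(R+2)\,e^{b(r-R-2)}\ge1 .
\]
Then $\psi=E+O(b^{-2})$, $\psi'=bE+O(b^{-1})$ and $\psi''=b^2E+O(1)$. For $r\ge R+3$ we have $\psi=b^{-1}\sinh(b(r-r_0))$, where $e^{b(r-r_0)}=2bE$. This gives (a). In both cases, for large $b$,
\begin{equation}\label{far}
\psi''\ge0\,,\qquad\psi'>1\,,\qquad\ell\ge\frac\alpha{r-R-1}\ge\frac\alpha s\qquad\text{for }r\ge R+2 .
\end{equation}
The metric $\tilde\g$ is smooth and invariant. It is complete, because $r$ is still the distance from $o$.

\smallskip
\emph{Step 3: the curvature.} By \eqref{far}, the curvature is nonpositive for $r\ge R+2$. So let $R\le r\le R+2$. Denote by $S$ the shape operator of the spheres $\{r=\mathrm{const}\}$ for the metric $dr^2+\hat{\mathsf A}_r$. Their shape operator for $\tilde\g$ is $S+\ell\,\mathrm{Id}$.

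Any $2$-plane has a $\tilde\g$-orthonormal basis of the form $e_1/\psi$, $\cos\theta\,e_2/\psi+\sin\theta\,\partial_r$, where $e_1,e_2$ are orthonormal for $\hat{\mathsf A}_r$. Let $S_\Pi$ be the $2\times2$ matrix $\langle Se_i,e_j\rangle$, and let $\hat K$ be the sectional curvature of $\hat{\mathsf A}_r$ on the span of $e_1,e_2$. By the Gauss, Codazzi and Riccati equations, the sectional curvature of the plane is
\begin{equation}\label{sec}
\cos^2\theta\left[\frac{\hat K}{\psi^2}-\det(S_\Pi+\ell\,\mathrm{Id})\right]+2\sin\theta\cos\theta\,\frac{\hat C}\psi-\sin^2\theta\left[\langle(S'+S^2+2\ell S)e_1,e_1\rangle+\ell'+\ell^2\right].
\end{equation}
Here $\hat C$ is the corresponding mixed curvature component of $dr^2+\hat{\mathsf A}_r$, and the scalar products refer to $\hat{\mathsf A}_r$.

On $[R,R+1]$ we have $\hat{\mathsf A}_r=\mathsf A_r$, so $S$ is positive definite. Moreover $\ell,\ell'\ge0$ and $\psi\ge1$, whence $\det(S_\Pi+\ell\,\mathrm{Id})\ge\psi^{-2}\det S_\Pi$. Thus \eqref{sec} is at most
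\[
\Big(\frac{\cos\theta}\psi\Big)^2\big[\hat K-\det S_\Pi\big]+2\sin\theta\,\frac{\cos\theta}\psi\,\hat C-\sin^2\theta\,\langle(S'+S^2)e_1,e_1\rangle .
\]
This is a positive multiple of a sectional curvature of $\g$, hence it is negative. On $[R+1,R+2]$ we have $\ell=b$ and $\psi\ge1$, so \eqref{sec} equals $-b^2+O(b)$. Therefore $\tilde\g$ is a Cartan-Hadamard metric for large $b$.

\smallskip
\emph{Step 4: the supersolution.} On $[R,R+2\eta]$ the function $\ell$ is nondecreasing, so $0\le1-\psi^{-2}\le2\log\psi\le4\eta\,\ell$. Hence, by \eqref{eta},
\[
\Delta_{\tilde\g}\Phi_k-\Delta_\g\Phi_k=(n-1)\,\ell\,\partial_r\Phi_k-(1-\psi^{-2})\,\Delta_{\mathsf A_r}\Phi_k\le0
\]
there. It follows that $-\Delta_{\tilde\g}\Phi_k\ge\mu\Phi_k$ in $B_{R+2\eta}$.

Next, for large $b$ we have $\Delta_{\tilde\g}r\ge\alpha(n-1)/s$ whenever $r\ge R+\eta$. For $r\ge R+2$ this follows from \eqref{far}, while on $[R+\eta,R+2]$ we have $\Delta_{\tilde\g}r=(n-1)b+O(1)$ and $s\ge\delta$. Consequently, for $r\ge R+\eta$,
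\[
-\Delta_{\tilde\g}\Psi\ge\frac{c_1}{s^2}\,\Psi\,,\qquad\Psi^{q_0-1}\le\frac{c_1}{s^2}\Big(\frac\delta s\Big)^{\beta(q_0-1)-2} .
\]
We define $\tilde\Phi_k$ as $\Phi_k$ for $r\le R+\eta$, as $\min\{\Phi_k,\Psi\}$ for $R+\eta\le r\le R+2\eta$, and as $\Psi$ for $r\ge R+2\eta$. We set $\tilde H_k:=\mu$ at the points of $B_{R+2\eta}$ where $\tilde\Phi_k=\Phi_k$, and $\tilde H_k:=c_1/s^2$ elsewhere. By the strict inequalities of Step 1, the pieces match near the two spheres. Kato's inequality for the minimum gives (b), and (c) follows from $\beta(q_0-1)>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Let $\Mb_k$ be the manifolds provided by Lemma \ref{lem:glue}. We claim that one of them has a bounded non-radial finite-energy solution for every $q\in J$. If not, for each $k$ there is an exponent $q_k\in J$ for which this fails, and along a subsequence $q_k\to q\in J$.

The set $X_k\times\Sph^{n-2}$ is contained in $B_{R_k}$, so (A1) holds as in the proof of Theorem \ref{thm:main}. Assumption (A2) holds for $\tilde\Phi_k$ and $\tilde H_k$, because $\tilde\Phi_k\le1$ and $q_k\ge q_0$. Thus Proposition \ref{prop:pers} gives a bounded finite-energy solution with exponent $q_k$ for large $k$. Since $\Psi$ is decreasing, the supremum of $\tilde\Phi_k$ on the axis does not exceed that of $\Phi_k$. So the solution is non-radial as before, a contradiction.

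In case ($i$), we finally multiply the metric by $b^2$ and the solutions by $b^{-2/(q-1)}$.
\end{proof}

\section{Cartan-Hadamard models}\label{sec:mod}

We prove Theorem \ref{thm:models} first, and then the non-existence result.

\subsection{Existence of non-radial solutions near the critical exponent}
On a model the curvature cannot be localized near a single orbit of $O(n-1)$, so a different trap is needed. We start from a very wide cone, where the critical equation is invariant under dilations. We then select one scale by increasing the slope of the model function in two small steps.

In the limit problem we take $p=2^*=n/m$. On $\R^2$, with coordinates $(t,x)$, let
\[
\|v\|_0^2:=\int_{\R^2}\left(|\nabla v|^2+m^2v^2\right)dt\,dx\,,\qquad N_0:=\sup_{\|v\|_0\le1}\int_{\R^2}v_+^p\,dt\,dx\,.
\]
We use the following classical facts \cite{BeLi,GiNiNi,Kw}. The supremum $N_0$ is attained, and the maximizers are the translates of a single positive, radial and strictly decreasing function $w$. Its gradient decays exponentially, and
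\begin{equation}\label{wdecay}
w(y)\le C\,|y|^{-1/2}e^{-m|y|}\qquad\forall y\in\R^2\setminus\{0\} .
\end{equation}
We write $w_s(t,x):=w(t-s,x)$.

\begin{lemma}\label{lem:eta}
There exists a smooth nondecreasing function $\eta:\R\to[0,+\infty)$, vanishing near $-\infty$ and constant near $+\infty$, such that
\[
\Gamma(s):=\int_{\R^2}\left[2m^2\eta(t)+m\,\eta'(t)\right]w_s^2\,dt\,dx
\]
satisfies $\Gamma'(s_1)<0<\Gamma'(s_2)$ for some $s_1<s_2$.
\end{lemma}

\begin{proof}
Let $Q(t):=\int_\R w^2(t,x)\,dx$ and $Z:=2mQ-Q'=-e^{2mt}\,(e^{-2mt}Q)'$. An integration by parts gives
\[
\Gamma'(s)=m\int_\R Z(t-s)\,\eta'(t)\,dt\,.
\]
The function $Z$ is continuous and vanishes at $\pm\infty$. Since $Q$ is even, $Z(0)>0$. By \eqref{wdecay} and the inequality $\sqrt{t^2+x^2}-|t|\ge\frac13\min\{x^2/|t|,|x|\}$, for $t\le-1$ we have
\[
0<e^{-2mt}Q(t)\le\frac C{|t|}\int_\R e^{-2m\left(\sqrt{t^2+x^2}-|t|\right)}\,dx\le\frac{C}{\sqrt{|t|}}\,.
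\]
Thus $e^{-2mt}Q$ tends to $0$ at $-\infty$, and so its derivative is positive at some point $-s_1<0$. That is, $Z(-s_1)<0$. If $s_2>s_1$ is large enough, then
\[
Z(-s_1)+Z(s_2-s_1)<0<Z(-s_2)+Z(0) .
\]
It now suffices to take as $\eta'$ a fine mollification of the sum of two unit Dirac masses, placed at $0$ and $s_2$.
\end{proof}

For $\eps>0$ let $a:=1+\eps\eta$. Define $\sigma(t)$ by $d\sigma/dt=a\,\sigma$, with $\sigma=e^t$ near $-\infty$, and let $r:=\int_{-\infty}^t\sigma$. As a function of $r\in(0,+\infty)$, $\sigma$ equals $r$ near $0$ and has derivative $a\ge1$. It is therefore convex, and $\sigma\ge r$. We consider
\begin{equation}\label{X2}
X:=(0,+\infty)\times\R\,,\qquad\gamma:=dr^2+\sigma^2dx^2=\sigma^2(dt^2+dx^2)\,,\qquad d\nu:=\sigma^{n-1}dr\,dx=\sigma^n\,dt\,dx\,,
\end{equation}
with the involution $\iota(r,x):=(r,-x)$. We also set
\[
\Phi:=c_0\,r^{-m}\,,\qquad H:=\frac{m^2}{2r^2}\,,\qquad\text{where now}\quad c_0:=(m/2)^m .
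\]

\begin{lemma}\label{lem:trap2}
If $\eps>0$ is small enough, these data form a trap for $q=2^*-1$.
\end{lemma}

\begin{proof}
The ratio $\sigma/r$ is bounded above and below, and $a$ is bounded. Hence the substitution $v=\sigma^mu$ is an isomorphism of $\cD$ onto the space of functions in $H^1(\R^2)$ that are even in $x$. This gives (T1). Furthermore, $\cN(u)=\int_{\R^2}v_+^p$, and an integration by parts shows that
\begin{equation}\label{normeps}
\begin{aligned}
\|u\|^2=\|v\|_\eps^2&:=\int_{\R^2}\left[|\nabla v|^2+(m^2a^2+m\,a')\,v^2\right]\\
&\phantom{:}=\|v\|_0^2+\eps\int_{\R^2}(2m^2\eta+m\,\eta')\,v^2+\eps^2m^2\int_{\R^2}\eta^2v^2\ \ge\ \|v\|_0^2\,.
\end{aligned}
\end{equation}

Let $s_0:=(s_1+s_2)/2$. Take a nonnegative $\zeta_0\in C_c(\R^2)\setminus\{0\}$, radially nonincreasing about $(s_0,0)$. Then $\int\zeta_0w_s$ is a strictly decreasing function of $|s-s_0|$. Let $c>0$ be its common value at $s_1$ and $s_2$. With $\zeta:=\sigma^{m-n}\zeta_0$, the set $\cC$ of Definition \ref{def:trap} becomes
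\[
\cC_\eps:=\Big\{v\in H^1(\R^2)\text{ even in }x:\ \|v\|_\eps\le1,\ \int_{\R^2}\zeta_0v\ge c\Big\}.
\]
We denote by $N_\eps\le N_0$ the corresponding supremum. By the linear constraint, there is $c_2\in(0,1)$, independent of $\eps$, such that $\|v\|_0^2\ge c_2$ on $\cC_\eps$.

By Lemma \ref{lem:eta}, there exists $s_*\in(s_1,s_2)$ with $\Gamma(s_*)<\min\{\Gamma(s_1),\Gamma(s_2)\}$. For small $\eps$, the function $w_{s_*}/\|w_{s_*}\|_\eps$ belongs to $\cC_\eps$. Hence
\begin{equation}\label{lower}
N_\eps\ge N_0\left[1-\tfrac p2\,\eps\,\Gamma(s_*)+o(\eps)\right]\qquad\text{as }\eps\to0 .
\end{equation}

Let $v_j\rightharpoonup v$ be a maximizing sequence in $\cC_\eps$. Then $v\in\cC_\eps$, and $\tau:=1-\|v\|_\eps^2\le1-c_2$. By the Brezis-Lieb lemma, \eqref{homog} and \eqref{normeps},
\[
N_\eps\le(1-\tau)N_\eps+\tau^{p/2}N_0\le(1-\tau)N_\eps+\tau\,(1-c_2)^{p/2-1}N_0 .
\]
For small $\eps$, \eqref{lower} forces $\tau=0$. So the set of maximizers is nonempty and compact in $H^1(\R^2)$.

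To complete the proof of (T2), suppose that for a sequence $\eps_j\to0$ there are maximizers $v_j\in\cC_{\eps_j}$ with $\int\zeta_0v_j=c$. Up to a subsequence, $v_j\rightharpoonup v\ne0$. Since $\|v_j\|_0\le1$ and $N_{\eps_j}\to N_0$, the Brezis-Lieb lemma gives
\[
1\le\|v\|_0^p+\left(1-\|v\|_0^2\right)^{p/2}.
\]
Thus $\|v\|_0=1$, the convergence is strong, and $v$ is a maximizer for $N_0$. Being even in $x$, it equals $w_s$ for some $s$. Since $\int\zeta_0v=c$, we have $s\in\{s_1,s_2\}$. Then, by \eqref{normeps},
\[
N_{\eps_j}\le N_0\|v_j\|_0^p\le N_0\left[1-\tfrac p2\,\eps_j\,\Gamma(s)+o(\eps_j)\right],
\]
which contradicts \eqref{lower}.

Finally, the maximizers solve $-\Delta v+(m^2a^2+ma')v=v^q/N_\eps$ in $\R^2$ and form a compact subset of $H^1(\R^2)$. By local elliptic estimates, they tend to $0$ uniformly as $|(t,x)|\to\infty$. Since $U/\Phi=c_0^{-1}(r/\sigma)^m\,v\le v/c_0$, (T3) holds.
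\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Fix $\sigma=\sigma(r)$ as in Lemma \ref{lem:trap2}. For $k\ge1$ we define $\psi_k$ by
\[
\psi_k(0)=0\,,\qquad\psi_k'(r)=1+\chi(kr)\left[k\,\sigma'(r)-1\right].
\]
Both factors of the product are nonnegative and nondecreasing, and $\chi$ vanishes to infinite order at $0$. So $\psi_k$ is a convex model function. Moreover, $|\psi_k/k-\sigma|\le C/k$.

We claim that, for some $k$, the statement holds with $\psi_*=\psi_k$, $R=k$, and $1/k$ in the role of $\eps$. If not, there are exponents $q_k\to2^*-1$ and Cartan-Hadamard models $\Mb_k$, with model function equal to $\psi_k$ on $[0,k]$, for which no bounded non-radial finite-energy solution exists. We show that Proposition \ref{prop:pers} applies to this sequence.

Write $\g_{\Sph^{n-1}}=d\theta^2+\cos^2\theta\,\g_{\Sph^{n-2}}$ with $|\theta|<\pi/2$, and let $x:=k\theta$. The group $\cG\subset O(n)$ is generated by $O(n-1)$ and the reflection $\theta\mapsto-\theta$, and it fixes only the pole. Over $X_k:=(0,k)\times(-k\pi/2,k\pi/2)$, the metric of $\Mb_k$ reads
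\[
dr^2+\Big(\frac{\psi_k}k\Big)^2dx^2+\psi_k^2\cos^2\!\Big(\frac xk\Big)\,\g_{\Sph^{n-2}} .
\]
Hence (A1) holds for the surface \eqref{X2}, with $\omega_k:=|\Sph^{n-2}|\,k^{n-2}$.

As for (A2), we take
\[
\Phi_k:=c_0\left(k^{-2}+r^2\right)^{-\beta_k},\qquad\beta_k:=\frac{1+1/k}{q_k-1}\to\frac m2\,,\qquad H_k:=\frac{m^2}{2\,(k^{-2}+r^2)}\,.
\]
Since $\Delta r\ge(n-1)/r$, a direct computation gives
\begin{equation}\label{power}
-\Delta\Phi_k\ge\frac{2\beta_k\,(n-2-2\beta_k)}{k^{-2}+r^2}\,\Phi_k\,,
\end{equation}
and the numerator tends to $m^2$. Furthermore,
\[
\frac{\Phi_k^{q_k-1}}{H_k}=\frac{2c_0^{q_k-1}}{m^2}\left(k^{-2}+r^2\right)^{-1/k}\le\frac{2c_0^{q_k-1}}{m^2}\,k^{2/k}\to\frac12\,.
\]
So (A2) holds for large $k$, and we obtain bounded finite-energy solutions $u_k$.

By assumption they must all be radial, and by Remark \ref{rem:rad} their center is the pole. Thus they do not depend on $x$. Passing to the limit, some $U\in\cK$ does not depend on $x$ either. Since $U>0$, this is incompatible with $\cN(U)<+\infty$.
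\end{proof}

\subsection{Non-existence of solutions for large exponents}
From now on, $\Mb^n$ is an arbitrary Cartan-Hadamard model. The Pohozaev identity for the conformal field $\psi\,\partial_r$ compares the integrals of $|\nabla u|^2$ and $u^p$ against the nondecreasing weight $\psi'$. It gives no contradiction by itself, because $u^p$ may be distributed farther from the pole than $|\nabla u|^2$. The next lemma limits this effect to a factor $2$.

\begin{lemma}\label{lem:refl}
Let $v\in C^2(\overline B_R)$ satisfy $-\Delta v=F\ge0$ in $B_R$ and $v=0$ on $\partial B_R$. Then
\begin{equation}\label{weighted}
\int_{B_R}\psi'\,|\nabla v|^2\,dV\ge\frac12\int_{B_R}(1+\psi')\,Fv\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in(0,R)$ and let $A_s:=B_R\setminus B_s$. In the variable $t:=\int_s^rd\rho/\psi(\rho)\in(-\infty,T)$, the Dirichlet integral takes the form
\[
\iint\left(v_t^2+|\nabla_{\Sph^{n-1}}v|^2\right)\psi^{n-2}\,dt\,d\theta .
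\]
Define $\tilde v$ in $B_s$ by $\tilde v(t,\theta):=v(-t,\theta)$ for $-T<t\le0$, and by $\tilde v:=0$ for $t\le-T$. Then $\tilde v=v$ on $\partial B_s$. Let $\xi$ be equal to $v$ in $A_s$, and to the harmonic extension of $v|_{\partial B_s}$ in $B_s$. By Dirichlet's principle and the monotonicity of $\psi$,
\[
\int_{B_s}\nabla v\cdot\nabla\xi\,dV=\int_{B_s}|\nabla\xi|^2\,dV\le\int_{B_s}|\nabla\tilde v|^2\,dV\le\int_{A_s}|\nabla v|^2\,dV .
\]
Both $F$ and $\xi$ are nonnegative, so testing the equation with $\xi$ yields
\[
\int_{A_s}Fv\,dV\le\int_{B_R}F\xi\,dV=\int_{B_R}\nabla v\cdot\nabla\xi\,dV\le2\int_{A_s}|\nabla v|^2\,dV .
\]
We multiply by $\psi''(s)\ge0$ and integrate over $s\in(0,R)$, obtaining
\[
\int_{B_R}(\psi'-1)\,|\nabla v|^2\,dV\ge\frac12\int_{B_R}(\psi'-1)\,Fv\,dV .
\]
Adding the identity $\int_{B_R}|\nabla v|^2\,dV=\int_{B_R}Fv\,dV$, we get \eqref{weighted}.
\end{proof}

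Since $\psi$ may grow arbitrarily fast, we also need a decay estimate adapted to it.

\begin{lemma}\label{lem:decay}
Let $q>2^*-1$ and let $u$ be a bounded finite-energy solution of \eqref{LE}. Then $u\le C\,(1+\psi^2)^{-m/2}$. In particular, $\psi\,u^q\in L^2(\Mb^n)$.
\end{lemma}

\begin{proof}
Since $u$ is bounded, $u^{q-1}\le Mu^{2/m}$ for some $M>0$. By Moser iteration, the Sobolev inequality in \eqref{SH} implies the usual local estimate: if $-\Delta u\le M\varrho^{-2}u$ in a ball $B_\varrho(y)$, then
\begin{equation}\label{moser}
\varrho^m\,u(y)\le C(n,M)\,\|u\|_{L^{2^*}(B_\varrho(y))} .
\end{equation}
Let $r(x)=2L>0$. Let $y$ maximize $(L-\mathrm d(x,\cdot))^m\,u$ over $\overline{B_L(x)}$, and set $l:=L-\mathrm d(x,y)$. Then $l^mu(y)\ge L^mu(x)$, and $u\le2^mu(y)$ in $B_{l/2}(y)$. Hence \eqref{moser} applies with $\varrho:=\frac12\min\{l,u(y)^{-1/m}\}$, and gives
\[
\min\{L^mu(x),1\}\le C\,\|u\|_{L^{2^*}(\Mb^n\setminus B_L)}\to0\qquad\text{as }L\to+\infty .
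\]
Therefore $u^{q-1}=o(r^{-2})$ at infinity.

Now let $\Phi:=(1+\psi^2)^{-m/2}$. By convexity, $\psi''\ge0$, $\psi'\ge1$ and $\psi\le r\psi'$. Computing as in \eqref{power}, we find
\[
-\Delta\Phi\ge\frac{m^2(\psi')^2}{1+\psi^2}\,\Phi\ge\frac{m^2}{1+r^2}\,\Phi .
\]
Lemma \ref{lem:comp}($ii$), applied outside a large ball to a large multiple of $\Phi$, proves the first assertion. The second one follows from $\psi\ge r$ and $n+1-2mq<-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
Suppose that $u$ is a bounded finite-energy solution. Let $v_R$ solve $-\Delta v_R=u^q$ in $B_R$ with $v_R=0$ on $\partial B_R$, and extend it by zero. Then $v_R\ge0$, and $v_R$ is the orthogonal projection of $u$ onto $H_0^1(B_R)$ in $D^{1,2}(\Mb^n)$. Hence $v_R\to u$ in $D^{1,2}(\Mb^n)$ as $R\to+\infty$.

The covariant derivative of the field $\psi\,\partial_r$ is $\psi'\,\mathrm{Id}$. Multiplying the equation for $v_R$ by $\psi\,\partial_rv_R$, integrating by parts, and using Lemma \ref{lem:refl}, we obtain
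\[
-\int_{B_R}\psi\,u^q\,\partial_rv_R\,dV=m\int_{B_R}\psi'\,|\nabla v_R|^2\,dV+\frac{\psi(R)}2\int_{\partial B_R}|\nabla v_R|^2\,dS\ge\frac m2\int_{B_R}(1+\psi')\,u^q\,v_R\,dV .
\]
We let $R\to+\infty$, using Lemma \ref{lem:decay} on the left and Fatou's lemma on the right. This gives
\[
\frac m2\int_{\Mb^n}(1+\psi')\,u^p\,dV\le-\int_{\Mb^n}\psi\,u^q\,\partial_ru\,dV<+\infty .
\]
On the other hand, by the divergence theorem,
\[
-\int_{B_R}\psi\,u^q\,\partial_ru\,dV=\frac np\int_{B_R}\psi'\,u^p\,dV-\frac{\psi(R)}p\int_{\partial B_R}u^p\,dS\le\frac np\int_{\Mb^n}\psi'\,u^p\,dV .
\]
Altogether,
\[
\int_{\Mb^n}\Big[\frac m2\,(1+\psi')-\frac np\,\psi'\Big]\,u^p\,dV\le0 .
\]
The second condition in \eqref{range} says that $n/p\le\frac m2(1+\Lambda^{-1})$. So the bracket is at least $\frac m2(1-\psi'/\Lambda)\ge0$. At the pole it equals $m-n/p$, which is positive because $p>2^*$. Since $u>0$, we have reached a contradiction.
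\end{proof}

\begin{thebibliography}{99}

\bibitem{AgDaNaRe} M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, \emph{The generalized Cartan-Hadamard conjecture}, arXiv:2610.37817.

\bibitem{AlDaGe} L. Almeida, L. Damascelli, Y. Ge, \emph{A few symmetry results for nonlinear elliptic PDE on noncompact manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 313--342.

\bibitem{AmMaNi} A. Ambrosetti, A. Malchiodi, W.-M. Ni, \emph{Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I}, Comm. Math. Phys. 235 (2003), 427--466.

\bibitem{BeFeGr} E. Berchio, A. Ferrero, G. Grillo, \emph{Stability and qualitative properties of radial solutions of the Lane-Emden-Fowler equation on Riemannian models}, J. Math. Pures Appl. 102 (2014), 1--35.

\bibitem{BeLi} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983), 307--310.

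\bibitem{BiON} R. L. Bishop, B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. 145 (1969), 1--49.

\bibitem{BoGaGrVa} M. Bonforte, F. Gazzola, G. Grillo, J. L. V\'azquez, \emph{Classification of radial solutions to the Emden-Fowler equation on the hyperbolic space}, Calc. Var. Partial Differential Equations 46 (2013), 375--401.

\bibitem{BrLi} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CaGiSp} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CaMo} G. Catino, D. D. Monticelli, \emph{Semilinear elliptic equations on manifolds with nonnegative Ricci curvature}, J. Eur. Math. Soc., doi:10.4171/JEMS/1484.

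\bibitem{ChGhWa} S. Chen, M. Ghomi, P. Wang, \emph{The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds}, arXiv:2609.20517.

\bibitem{ChWeYa} W. Chen, J. Wei, S. Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012), 2425--2447.

\bibitem{CiFaPo} G. Ciraolo, A. Farina, C. C. Polvara, \emph{Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a $P$-function approach}, preprint (2024).

\bibitem{ClGhMi} M. Clapp, M. Ghimenti, A. M. Micheletti, \emph{Solutions to a singularly perturbed supercritical elliptic equation on a Riemannian manifold concentrating at a submanifold}, arXiv:1401.5405.

\bibitem{DeMuSo} A. De Luca, M. Muratori, N. Soave, \emph{On the subcritical Lane-Emden equation on Riemannian models with polynomial volume growth}, arXiv:2512.17428.

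\bibitem{dPFe} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{FoMaMa} M. Fogagnolo, A. Malchiodi, L. Mazzieri, \emph{A note on the critical Laplace equation and Ricci curvature}, J. Geom. Anal. 33 (2023).

\bibitem{GiNiNi} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

\bibitem{GiSp} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GrSu} A. Grigor'yan, Y. Sun, \emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds}, Comm. Pure Appl. Math. 67 (2014), 1336--1352.

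\bibitem{HeSuWa} J. He, L. Sun, Y. Wang, \emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{MaSa} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\Hb^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{MoVS} V. Moroz, J. Van Schaftingen, \emph{Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials}, Calc. Var. Partial Differential Equations 37 (2010), 1--27.

\bibitem{MuSo} M. Muratori, N. Soave, \emph{Some rigidity results for Sobolev inequalities and related PDEs on Cartan-Hadamard manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 751--792.

\bibitem{OAI} OpenAI, \emph{Generalized Cartan-Hadamard isoperimetry and Euclidean equality rigidity}, preprint (2026), github.com/openai/math.

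\bibitem{PiVa} A. Pistoia, G. Vaira, \emph{Supercritical problems on manifolds}, arXiv:1309.2661.

\end{thebibliography}

\end{document}
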